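\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\renewcommand{\qedsymbol}{$\dashv$}
\newcommand{\om}{\omega}
\newcommand{\cantor}{2^\omega}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\lm}{\leq_M}
\newcommand{\eqm}{\equiv_M}
\newcommand{\lt}{\leq_T}
\newcommand{\eqt}{\equiv_T}
\newcommand{\mo}{\leq_{\mathbf m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Maj}{\operatorname{Maj}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{martin}{The Martin Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Martin Conjecture in Polish spaces]{Degree-invariant functions and the Martin Conjecture in Polish spaces}
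\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what becomes of the Martin Conjecture when Turing degrees are replaced with continuous degrees. Our main result is that no degree-invariant construction leads from an oracle to a non-total degree above it. More generally, under determinacy every Turing invariant function into the Hilbert cube takes, on a cone, values which are total relative to one fixed oracle. Neither uniformity nor preservation of order is assumed. It follows that the conjecture for functions from Cantor space to the Hilbert cube is equivalent to the original one. For functions defined on the whole Hilbert cube, both parts of the conjecture fail among order-preserving Borel functions, while among uniformly order-preserving functions the first part holds and the second fails. This answers the two questions of Gregoriades, Kihara and Ng on the subject. The original conjecture is not settled here.
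\end{abstract}

\maketitle

\section{Introduction}

Recursion theory has many methods for building a degree with prescribed properties above a given oracle. Very few of them return the same degree when the oracle is replaced with an equivalent one. Martin conjectured that, for sufficiently strong oracles, the only such methods are the iterates of the Turing jump (see \cite{MSS}).

Miller \cite{Miller} extended Turing reducibility to a reducibility $\lm$ between points of computable metric spaces. Its degrees, the \emph{continuous degrees}, are all realized in the Hilbert cube $\hc=[0,1]^\om$. Some of them contain no element of $\cantor$; these are called \emph{non-total}, and they exist because $\hc$ is not a countable union of zero-dimensional sets \cite{KP}. Gregoriades, Kihara and Ng \cite{GKN} defined a jump $x\mapsto x'$ on the continuous degrees, proved the Shore--Slaman Join Theorem for it, and proposed to study the Martin Conjecture in this setting.

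To state the problem, let each of $\mathcal X\subseteq\mathcal Y$ be either $\cantor$ or $\hc$. A function $f:\mathcal X\to\mathcal Y$ is \emph{invariant} if $x\eqm y$ implies $f(x)\eqm f(y)$, and \emph{order-preserving} if $x\lm y$ implies $f(x)\lm f(y)$. It has either property \emph{uniformly} if indices for the conclusion can be given as a function of indices for the hypothesis. A \emph{cone} is a set of the form $\{x\in\mathcal X: c\lm x\}$. We say that $f$ is \emph{increasing on a cone} if $x\lm f(x)$ throughout some cone, and \emph{constant on a cone} if the degree of $f(x)$ is constant there. We write $f\mo g$ if $f(x)\lm g(x)$ on a cone, and $f'$ for $x\mapsto f(x)'$.

\begin{martin}
For a given class of invariant functions from $\mathcal X$ to $\mathcal Y$:
\begin{enumerate}
\item[\textup{I.}] Every function in the class is constant on a cone or increasing on a cone.
\item[\textup{II.}] The functions in the class which are increasing on a cone are prewellordered by $\mo$, and the successor of $f$ is $f'$.
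\end{enumerate}
\end{martin}

Unless we say otherwise, we work in $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$. The original conjecture concerns all invariant functions from $\cantor$ to $\cantor$. Both of its parts are known for uniformly invariant functions (Steel \cite{Steel}, Slaman--Steel \cite{SS}). Part I is known for order-preserving functions (Lutz--Siskind \cite{LS}), and Part II for order-preserving Borel functions \cite{SS}.

It is proved in \cite[Corollary 6.4]{GKN} that Part II remains true for order-preserving Borel functions from $\cantor$ to $\hc$, so that such functions have no use for the non-total degrees. The authors took this as evidence that there is no degree-invariant way, or at least no hyperarithmetical one, of passing from an oracle to a non-total degree. We prove this for all invariant functions.

\begin{theorem}\label{thm:main}
Let $f:\cantor\to\hc$ be invariant.
\begin{enumerate}
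\item If $f$ is countable-to-one on a cone, in particular if it is increasing on a cone, then on a cone $f(x)$ is total and $x\lm f(x)$.
\item In every case there is $c\in\cantor$ such that $f(x)\oplus c$ is total on a cone.
\end{enumerate}
For Borel $f$, assertion \textup{(1)} is provable in $\mathsf{ZF}+\mathsf{DC}$.
\end{theorem}

The constant functions show that $c$ cannot be omitted from (2). The points which are total relative to $c$ form a countable union of zero-dimensional sets. So every invariant function maps some cone into a countable-dimensional part of $\hc$. The theorem also shows that enlarging the codomain does not change the Martin Conjecture.

\begin{corollary}\label{cor:transfer}
Each of Parts I and II holds for the invariant functions $\cantor\to\hc$ if and only if it holds for the invariant functions $\cantor\to\cantor$. The same is true within the Borel functions, within the order-preserving functions, and within the uniformly invariant functions.

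In particular, both parts hold for uniformly invariant functions $\cantor\to\hc$, and Part I holds for order-preserving ones.
\end{corollary}

Uniformly order-preserving functions are uniformly invariant, and their class is closed under the jump. Hence their successor ranks are given by the jump, which is the positive answer to \cite[Question 6.8]{GKN}.

\begin{proof}
Let $f:\cantor\to\hc$ belong to one of these classes. Then so does $f':\cantor\to\cantor$. Suppose that $f'$ satisfies Part I. If $f'$ is constant on a cone, then $f$ takes only countably many degrees there, so one of them is taken on a cone. Otherwise $x\lt f(x)'$ on a cone. Then $f$ is countable-to-one on that cone, and Theorem \ref{thm:main}(1) shows that it is increasing on a cone.

For Part II, let $f$ be increasing on a cone. By Theorem \ref{thm:main}(1), for each $x$ in a cone some pair of indices witnesses that $f(x)$ is equivalent to an element of $\cantor$. Lemma \ref{lem:martin} below gives one pair $(i,j)$, a parameter $c$ and a continuous map $\tau$ such that $\tau(p)\eqt c\oplus p$ uniformly in $p$, and $(i,j)$ works for every $x=\tau(p)$. Let $g(p)\in\cantor$ be obtained from $f(\tau(p))$ by the index $i$. Then $g(p)\eqm f(p)$ whenever $c\lt p$. All reductions used to define $g$ have fixed indices, so $g$ lies in the same class as $f$. Thus the two codomains give the same Martin order on increasing functions. The remaining implications are immediate.
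\end{proof}

Enlarging the domain is a different matter. On $\hc$ the conjecture for invariant functions fails trivially, since total and non-total points both occur in every cone and can be treated separately. The real problem concerns order-preserving functions. It is shown in \cite[Theorem 6.6]{GKN} that $\mo$ is not linear on \emph{ideal-valued} ones, and \cite[Question 6.7]{GKN} asks whether it is linear on functions $\hc\to\hc$. The answer is negative, even under uniformity.

\begin{theorem}\label{thm:cube}
In $\mathsf{ZF}+\mathsf{DC}$, both parts of the Martin Conjecture fail for order-preserving Borel functions $\hc\to\hc$.
\begin{enumerate}
\item The $\mo$-interval between the identity and the jump contains a copy of $(\mathcal P(\om),\subseteq)$ made of such functions.
\item There is such a function which is neither constant nor increasing on any cone.
\end{enumerate}
\end{theorem}

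\begin{theorem}\label{thm:uniform}
Part I holds for uniformly order-preserving functions $\hc\to\hc$, but Part II does not. There is a uniformly order-preserving Borel function strictly between $x\mapsto x''$ and $x\mapsto x'''$, and an increasing one which is $\mo$-incomparable with $x\mapsto x'''$.
\end{theorem}

The closest earlier work to Theorem \ref{thm:main} is due to Steifer \cite{Steifer}. He proved that the range of every countable-to-one invariant Borel function $\cantor\to\cantor$ meets every cone, and deduced that Turing equivalence is not a universal countable Borel equivalence relation. For such functions the inequality $x\lt f(x)$ already follows from his argument together with \cite{LS}. We take three ideas from his proof: making the function injective by tags and reading reduction indices from a finite table; correcting errors by recursive majority, with a variance bound; and hiding a real in the difference of two random reals. A related recovery argument, based on category, appears in \cite{OpenAI}.

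Two steps are added here. Using two commuting free groups, we recover the \emph{entire value} of the function at distant points of an orbit (Lemma \ref{lem:transport}). From this we recover its value at points of other degrees (Lemma \ref{lem:locality}). The first step is in the spirit of the self-correction of Blum, Luby and Rubinfeld \cite{BLR}, and the second of Sacks's density argument for upper cones \cite{Sacks}. For uniform functions, related results on real-valued functions are due to Kihara \cite{Kihara}. The conjecture in the enumeration degrees is studied by Nakid Cordero \cite{NC}.

We should be clear about what is not achieved. We neither prove nor refute the original Martin Conjecture. Corollary \ref{cor:transfer} only shows that its version for functions $\cantor\to\hc$ is the same problem.

\subsection*{Notation}

Elements of $\cantor$ are called \emph{reals} and are also regarded as points of $\hc$. For $x\in\hc$ let $N(x)\subseteq\om$ be the set of codes of the basic open balls which contain $x$. Let $(\Psi_e)_{e\in\om}$ list the enumeration operators. Then $y\lm x$ if and only if $N(y)=\Psi_e(N(x))$ for some $e$, and $\lm$ agrees with $\lt$ on reals \cite[Fact 2.4]{GKN}. (Numbered references to \cite{GKN} follow its arXiv version.) A point is \emph{total} if it is $\eqm$-equivalent to a real.

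For a real $w$ put $\gr(w)=\{2n+w(n):n\in\om\}$. This set is uniformly enumeration equivalent to $N(w)$. Let $\Tot(x)$ be the set of $e$ such that $\Psi_e(N(x))=\gr(w)$ for some real $w$, and denote that real by $w^x_e$. So
\[
I(x)=\{w^x_e:e\in\Tot(x)\}
\]
is the Turing ideal of the reals below $x$.

For sets $X_1,\dots,X_n\subseteq\om$, let $\Maj_i X_i$ consist of the numbers which lie in more than $n/2$ of them. If more than $n/2$ of the sets equal $X$, then $\Maj_iX_i=X$. A majority of enumeration operators is again an enumeration operator.

\subsection*{Outline of the article}

Section \ref{sec:degrees} collects what we need about continuous degrees and determinacy. Section \ref{sec:transport} proves the Transport Lemma, and Section \ref{sec:cantor} derives Theorem \ref{thm:main} from it. Theorems \ref{thm:cube} and \ref{thm:uniform} are proved in Sections \ref{sec:cube} and \ref{sec:uniform}. We close with two questions.

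\section{Continuous degrees and determinacy}\label{sec:degrees}

We use two results of Miller. The first is known as the almost totality of the continuous degrees.

\begin{fact}[Miller \cite{Miller}]\label{fact:miller}
\mbox{}
\begin{enumerate}
\item If $x\in\hc$ and $w$ is a real with $w\not\lm x$, then $x\oplus w$ is total \textup{(}see \cite[Lemma 2.6]{GKN}\textup{)}.
\item Every countable Scott ideal, and so every countable Turing ideal closed under the jump, equals $I(x)$ for some $x\in\hc$ \textup{(}\cite[Theorem 9.3]{Miller}\textup{)}.
\end{enumerate}
\end{fact}

The \emph{jump} of $x\in\hc$ is the real
\[
x'=\{\langle e,m\rangle: m\in\Psi_e(N(x))\}.
\]
Up to recursive isomorphism this is the jump of \cite[Section 2.2]{GKN}, and on reals it is the Turing jump. Clearly $x\lm x'$. Composing operators shows that $y\lm x$ implies $y'\lt x'$, uniformly in the index. Also $x'\not\lm x$, as otherwise $x''\lt x'$. Transfinite jumps of reals are taken along fixed computable notations, and for a point $x$ we put $x^{(\om)}=(x')^{(\om)}$.

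A set of reals is \emph{cofinal} if it meets every cone. By Martin's cone theorem \cite{Martin68}, a cofinal Turing invariant set contains a cone. We also need the following standard refinement (cf.\ \cite[Lemma 3.5]{MSS}). For Borel sets both statements require only Borel determinacy.

\begin{lemma}[Martin]\label{lem:martin}
If $\bigcup_nA_n\subseteq\cantor$ is cofinal, then there are $n$, a real $c$ and a map $\tau:\cantor\to A_n$ such that $\tau(p)\eqt c\oplus p$ by indices independent of $p$.
\end{lemma}

\begin{proof}
Some $A_n$ is cofinal. Consider the game in which Player I names $e\in\om$, and then I and II alternately play the bits of reals $x$ and $y$. Player I wins if $x\in A_n$ and the $e$-th machine computes $y$ from $x$.

Given a strategy for II, choose $x\in A_n$ which computes it. By the Recursion Theorem there is an $e$ such that the $e$-th machine computes from $x$ the response to $(e,x)$. So II has no winning strategy. Let $c$ code a winning strategy for I, and let $\tau(p)$ be its play against $y=c\oplus p$.
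\end{proof}

Finally we quote the result of Lutz and Siskind which is needed for Theorem \ref{thm:main}(2).

\begin{fact}[\cite{LS}]\label{fact:LS}
Let $h:\cantor\to\cantor$ be invariant. If for every real $c$ we have $c\lt h(x)$ on a cone, then $h$ is increasing on a cone.
\end{fact}

\section{Transport along free groups}\label{sec:transport}

Let $F$ be the free group on $a_1,\dots,a_{16}$, and let $D$ be the free group on $b_1,\dots,b_d$, where $d=10^4$. Put $\Gamma=F\times D$ and let $o$ be its identity. We write $W_k$ for the set of the $16^k$ products of $k$ letters from $a_1,\dots,a_{16}$, and $W=\bigcup_kW_k$.

The group $\Gamma$ acts on $\Omega=2^\Gamma$ by $(\gamma t)(h)=t(h\gamma)$. Each $\gamma$ is a computable homeomorphism which preserves the coin-tossing measure $\lambda$. We identify $\Omega$ with $\cantor$ through a computable enumeration of $\Gamma$.

\subsection{Averages over free generators}

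The first lemma is a familiar form of Kesten's bound \cite{Kesten}.

\begin{lemma}\label{lem:gap}
Suppose that $\gamma_1,\dots,\gamma_n$ freely generate a subgroup $L$ of $\Gamma$, and that $\varphi\in L^2(\lambda)$ has mean zero. Then
\[
\Big\|\frac1n\sum_{i}\varphi\circ\gamma_i\Big\|_2\leq\frac{2}{\sqrt n}\,\|\varphi\|_2 .
\]
\end{lemma}

\begin{proof}
The functions $\chi_A(t)=(-1)^{\sum_{h\in A}t(h)}$, for finite nonempty $A\subseteq\Gamma$, form an orthonormal basis of the mean-zero functions, and $\chi_A\circ\gamma=\chi_{A\gamma}$. Since $\Gamma$ is torsion-free, $L$ permutes this basis freely. So it suffices to consider the operators $U_i$ of right multiplication by $\gamma_i$ on $\ell^2(L)$.

Let $P_i$ and $Q_i$ project onto the reduced words ending in $\gamma_i$ and in $\gamma_i^{-1}$ respectively. Then $U_i=P_iU_i+U_iQ_i$. The $P_i$ have orthogonal ranges, and so do the $Q_i$. Therefore $\sum_iP_iU_i$ and $\sum_iU_iQ_i$ each have norm at most $\sqrt n$.
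\end{proof}

For $A\subseteq\Omega$ and $r\in\Omega$ put
\[
\fr_k(A,r)=16^{-k}\,\#\{w\in W_k: wr\in A\}.
\]

\begin{lemma}\label{lem:equi}
Let $(A_j)_{j\in\om}$ be measurable sets. For almost every $r$ there is $k_0\geq1$ such that $|\fr_k(A_j,r)-\lambda(A_j)|\leq 1/k$ whenever $k\geq k_0$ and $j\leq k$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:gap} $k$ times gives $\|\fr_k(A_j,\cdot)-\lambda(A_j)\|_2\leq2^{-k}$. So the inequality fails for some $j\leq k$ on a set of measure at most $(k+1)k^24^{-k}$. Now use the Borel--Cantelli Lemma.
\end{proof}

\begin{lemma}\label{lem:core}
Let $K\subseteq\Omega$ be measurable with $\lambda(K)\geq0.99$. There is a measurable $G\subseteq K$ with $\lambda(G)\geq0.98$ and the following property. For every $t\in G$ and every $s\in\{o,a_1^{-1},\dots,a_{16}^{-1}\}$, fewer than $d/4$ of the indices $i$ satisfy $b_ist\notin G$.
\end{lemma}

\begin{proof}
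For measurable $B$, let $B^+$ be the set of $t$ such that $b_it\in B$ for at least $d/4$ indices $i$. Suppose that $\lambda(B)\leq0.02$. On $B^+$ the average of the functions $(1_B-\lambda(B))\circ b_i$ exceeds $1/5$. By Lemma \ref{lem:gap} and Chebyshev's inequality,
\[
\lambda(B^+)\leq25\cdot\frac4d\,\lambda(B)=\frac{\lambda(B)}{100}.
\]

Put $B_0=\Omega\setminus K$ and $B_{n+1}=B_0\cup\bigcup_s\{t:st\in B_n^+\}$, where $s$ ranges over the $17$ elements in the statement. These sets increase. By induction $\lambda(B_n)\leq0.02$, because $0.01+17\cdot0.0002<0.02$. Let $G=\Omega\setminus\bigcup_nB_n$. If $b_ist\notin G$ for at least $d/4$ indices $i$, then all these points lie in a single $B_n$, and so $t\in B_{n+1}$.
\end{proof}

\subsection{The Transport Lemma}

Invariance gives a reduction of $g(wr)$ to $g(r)$, but no way of finding it from $w$. The next lemma supplies one, provided that the two endpoints avoid a fixed small set. Nothing is required of the points in between.

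\begin{lemma}[The Transport Lemma]\label{lem:transport}
Let $g:\Omega\to\hc$ be measurable and injective on a conull set, and suppose that $g(\gamma t)\eqm g(t)$ for all $\gamma\in\Gamma$ and $t\in\Omega$. Then there are a measurable set $G$ with $\lambda(G)\geq0.98$ and a computable family $(\Delta_w)_{w\in W}$ of enumeration operators such that
\[
r\in G\ \text{ and }\ wr\in G\ \Longrightarrow\ \Delta_w(N(g(r)))=N(g(wr)).
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the finite set of all $b_i$ and all $a_jb_i^{-1}$. For $\theta\in\Theta$ let $e_\theta(t)$ be the least $e$ with $\Psi_e(N(g(t)))=N(g(\theta t))$. These are measurable functions. By Lusin's Theorem and inner regularity there are disjoint compact sets $K_1,\dots,K_p$, whose union $K$ has measure at least $0.99$, such that $g$ is continuous and injective on $K$ and every $e_\theta$ has a constant value $e_{\theta,l}$ on $K_l$.

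The sets $g[K_l]$ are compact and pairwise disjoint. Cover each of them by finitely many basic balls which miss the others, and let $L_l$ be the set of codes of these balls. For $t\in K$, the set $N(g(t))$ meets $L_l$ exactly when $t\in K_l$. Hence the enumeration operator
\[
T_\theta(X)=\bigcup\{\Psi_{e_{\theta,l}}(X): l\leq p,\ X\cap L_l\neq\emptyset\}
\]
satisfies
\begin{equation}\label{eq:step}
T_\theta(N(g(t)))=N(g(\theta t))\qquad(t\in K,\ \theta\in\Theta).
\end{equation}

Take $G\subseteq K$ from Lemma \ref{lem:core}. Let $\Delta_o$ be the identity, and for $a\in\{a_1,\dots,a_{16}\}$ and $v\in W$ define
\[
\Delta_{av}(X)=\Maj_{i\leq d}\ T_{ab_i^{-1}}\big(\Delta_v(T_{b_i}(X))\big).
\]
This is a computable family of enumeration operators. We verify the conclusion by induction on the length of the word, for all $r$ at once.

Suppose that $r\in G$ and $avr\in G$. Apply Lemma \ref{lem:core} to $r$ with $s=o$, and to $avr$ with $s=a^{-1}$. For more than $d/2$ indices $i$, both $b_ir$ and $b_ivr=vb_ir$ lie in $G$. For such an $i$, using \eqref{eq:step}, the induction hypothesis and \eqref{eq:step} again, the three operators act as follows:
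\[
N(g(r))\ \mapsto\ N(g(b_ir))\ \mapsto\ N(g(vb_ir))\ \mapsto\ N(g(avr)).
\]
So more than half of the $d$ sets equal $N(g(avr))$, and so does their majority.
\end{proof}

\section{Invariant functions on Cantor space}\label{sec:cantor}

Throughout this section $z$ is a real, and $g:\Omega\to\hc$ is a measurable countable-to-one function such that
\begin{equation}\label{eq:inv}
z\oplus r\eqt z\oplus t\ \Longrightarrow\ g(r)\eqm g(t).
\end{equation}

We first adjust $g$ without changing the degrees of its values. There is a conull Borel set on which $g$ is Borel. By the Lusin--Novikov Theorem \cite[18.10]{Kechris}, this set splits into countably many Borel pieces on which $g$ is injective. Let $\ell(t)$ be the number of the piece containing $t$, with $\ell(t)=0$ elsewhere. Replace $g(t)$ with the point
\[
\big(t(o),\ 2^{-\ell(t)},\ g(t)(0),\ g(t)(1),\ \dots\big).
\]
Now $g$ is injective on a conull set. Reading the first coordinate, we obtain computably enumerable sets $M_0,M_1$ such that
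\begin{equation}\label{eq:bit}
N(g(t))\cap M_j\neq\emptyset\iff t(o)=j .
\end{equation}

Fix $G$ and $(\Delta_w)_{w\in W}$ from the Transport Lemma. For $m\in\om$ and a binary string $\sigma$, with cylinder $[\sigma]\subseteq\Omega$, put
\[
Y_m=\{t:m\in N(g(t))\},\qquad
A^-_{\sigma,m}=[\sigma]\cap G\cap Y_m,\qquad
A^+_{\sigma,m}=[\sigma]\setminus(G\setminus Y_m).
\]
Arrange $G$ and all the sets $A^\pm_{\sigma,m}$ in a list, so that a bound $j(\sigma,m)$ for the positions of $A^\pm_{\sigma,m}$ is computable. Let $R$ be the set of points of $G$ which satisfy the conclusion of Lemma \ref{lem:equi} for this list. Then $\lambda(R)\geq0.98$.

The next lemma adapts Steifer's decoding argument \cite{Steifer}.

\begin{lemma}\label{lem:recovery}
There is a measurable $S\subseteq R$ with $\lambda(S)\geq0.92$ such that $z\oplus r\lm g(r)$ for all $r\in S$.
\end{lemma}

\begin{proof}
Given $r$, let $y_r$ be the real which interleaves $z$ with the bits $r(h)$, $h\in\Gamma\setminus W$. Define $r^*$ by
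\[
r^*(w)=r(w)+y_r(k) \bmod 2\quad(w\in W_k),\qquad r^*(h)=r(h)\quad(h\notin W).
\]
Once the bits outside $W$ are fixed, $r\mapsto r^*$ is a translation. So it is a measure-preserving involution. Also $z\oplus r^*\eqt z\oplus r$, whence $g(r^*)\eqm g(r)$. The set $R_1=\{r:r,r^*\in R\}$ has measure at least $0.96$.

Let $r\in R_1$. Say that $w\in W_k$ \emph{votes for} $i\in\{0,1\}$ if, for some $j\in\{0,1\}$, the set $\Delta_w(N(g(r)))$ meets $M_j$ and the set $\Delta_w(N(g(r^*)))$ meets $M_{j+i\bmod2}$. If $wr$ and $wr^*$ both lie in $G$, then by the Transport Lemma and \eqref{eq:bit}, $w$ votes for $r(w)+r^*(w)\bmod 2=y_r(k)$ and not for the other bit. For all large $k$ this applies to more than half of $W_k$, since $\fr_k(G,r)$ and $\fr_k(G,r^*)$ exceed $3/4$. So for large $k$, $y_r(k)$ is the only bit which receives votes from more than half of $W_k$. Votes can be enumerated from $N(g(r))$ and $N(g(r^*))$. Therefore $y_r\lm g(r)\oplus g(r^*)\eqm g(r)$.

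Let $S=\{r\in R_1:b_1r\in R_1\}$. For $r\in S$, the point $g(r)\eqm g(b_1r)$ computes both $y_r$ and $y_{b_1r}$. The first gives $z$ and the bits of $r$ outside $W$. The second gives $r(w)=(b_1r)(wb_1^{-1})$ for $w\in W$, because $wb_1^{-1}\notin W$.
\end{proof}

We now show that one value of $g$ contains enough information to evaluate $g$ at most other points, whatever their degrees.

\begin{lemma}[The Locality Lemma]\label{lem:locality}
There is a conull subset $H$ of $S$ such that $g(t)\lm g(r)\oplus t$ for all $r,t\in H$.
\end{lemma}

\begin{proof}
Call $\sigma$ \emph{$m$-safe} if $\lambda([\sigma]\cap(G\setminus Y_m))<2^{-m}\lambda([\sigma])$. Let $E_m$ be the set of points of $G\setminus Y_m$ which extend some $m$-safe string. Summing over the minimal $m$-safe strings gives $\lambda(E_m)\leq2^{-m}$. Let $H$ consist of the $t\in S$ such that
\begin{enumerate}[(a)]
\item $t$ lies in only finitely many $E_m$;
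\item whenever $t\in Y_m$, the relative measure of $G\cap Y_m$ in $[t\upharpoonright n]$ tends to $1$.
\end{enumerate}
By the Borel--Cantelli Lemma and the Lebesgue Density Theorem, $H$ is conull in $S$.

Fix $r\in H$, and take $k_0$ for $r$ from Lemma \ref{lem:equi}. Put
\[
q_k(\sigma,m)=16^{-k}\,\#\{w\in W_k: wr\in[\sigma]\text{ and }m\in\Delta_w(N(g(r)))\}.
\]
The operator $\Delta_w$ gives the correct answer whenever $wr\in G$, so
\begin{equation}\label{eq:sandwich}
\fr_k(A^-_{\sigma,m},r)\leq q_k(\sigma,m)\leq\fr_k(A^+_{\sigma,m},r).
\end{equation}
Let $C$ be the set of pairs $(\sigma,m)$ such that
\[
q_k(\sigma,m)>(1-2^{-m})\lambda([\sigma])+1/k
\quad\text{for some }k\geq\max\{k_0,j(\sigma,m)\}.
\]
Since $r\lm g(r)$, the set $C$ is enumeration reducible to $N(g(r))$. From \eqref{eq:sandwich} and the choice of $k_0$ we get two facts.
\begin{enumerate}[(i)]
\item If $(\sigma,m)\in C$, then $\lambda(A^+_{\sigma,m})>(1-2^{-m})\lambda([\sigma])$, that is, $\sigma$ is $m$-safe.
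\item If $\lambda(A^-_{\sigma,m})>(1-2^{-m})\lambda([\sigma])$, then $(\sigma,m)\in C$.
\end{enumerate}

Now let $t\in H$, and put $X=\{m:(t\upharpoonright n,m)\in C\text{ for some }n\}$. By (b) and (ii), $N(g(t))\subseteq X$. If $m\in X\setminus N(g(t))$, then $t\in E_m$ by (i), and by (a) there are only finitely many such $m$. So $N(g(t))$ differs finitely from $X$, which is enumeration reducible to $N(g(r))\oplus\gr(t)$.
\end{proof}

It matters that $H$ works for all pairs, and not just for almost all of them. We are about to use a pair in which one point computes the other.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $z$ lie in a cone on which $f$ is countable-to-one, and put $g(r)=f(z\oplus r)$. This function is countable-to-one and satisfies \eqref{eq:inv}. It is measurable, by $\mathsf{AD}$ or because $f$ is Borel. Take $H$ from the Locality Lemma.

The map $(r,s)\mapsto r\oplus s$ is a measure isomorphism and $\lambda(H)>1/2$. By Fubini's Theorem there is $r\in H$ such that $r\oplus s\in H$ for a set of $s$ of positive measure. Only countably many reals are below $g(r)$, so we can choose such an $s$ with $s\not\lm g(r)$. Put $t=r\oplus s$. By Lemmata \ref{lem:recovery} and \ref{lem:locality},
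\[
g(t)\lm g(r)\oplus t\lm g(r)\oplus s
\qquad\text{and}\qquad
g(r)\oplus s\lm g(t)\oplus r\oplus s\lm g(t).
\]
Thus $g(t)\eqm g(r)\oplus s$, which is total by Fact \ref{fact:miller}(1). Moreover $z\oplus t\lm g(t)$.

We have shown that the set of $x$ such that $f(x)$ is total and $x\lm f(x)$ is cofinal. This set is Turing invariant, and it is Borel when $f$ is. So it contains a cone.

(2) If for some real $c$ we have $c\not\lm f(x)$ on a cone, then Fact \ref{fact:miller}(1) gives the result. Otherwise, by the cone theorem, for every real $c$ we have $c\lm f(x)\lm f(x)'$ on a cone. Fact \ref{fact:LS} then gives $x\lt f(x)'$ on a cone. So $f$ is countable-to-one on a cone, and (1) applies.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} does not extend to the enumeration degrees. The enumeration degree of the complete $\Pi^1_1(x)$ set is an invariant of $x$ and lies above $x$. It is not total, since every real enumeration reducible to a $\Pi^1_1(x)$ set is $\Delta^1_1(x)$.
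\end{remark}

\section{The Borel Martin Conjecture on the Hilbert cube}\label{sec:cube}

Almost totality now works in the opposite direction. It leaves only two kinds of degrees below a given point, and this makes it easy to define order-preserving functions by cases.

\begin{lemma}\label{lem:two}
If $y\lm x$, then either $I(y)=I(x)$, or $y\lm w$ for some $w\in I(x)$.
\end{lemma}

\begin{proof}
Clearly $I(y)\subseteq I(x)$. If $v\in I(x)\setminus I(y)$, then $y\oplus v$ is total by Fact \ref{fact:miller}(1), and it lies below $x$.
\end{proof}

All the functions below are Borel, because quantifiers over $I(x)$ amount to quantifiers over indices.

\begin{proof}[Proof of Theorem \ref{thm:cube}]
(1) Say that $x$ has \emph{type} $k\in\om$ if $I(x)$ is closed under the $\om^k$-th jump but not under the $\om^{k+1}$-th jump. A point has at most one type. If it has one, then $I(x)$ is closed under the jump, so total points have no type. For any real $p$, the ideal generated by $\{p^{(\om^k\cdot n)}:n\in\om\}$ is closed under the $\om^k$-th jump and omits $p^{(\om^{k+1})}$. By Fact \ref{fact:miller}(2), every cone contains points of every type.

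For $A\subseteq\om$ define
\[
h_A(x)=
\begin{cases}
x,&\text{if $x$ has a type $k\notin A$,}\\
x',&\text{otherwise.}
\end{cases}
\]
To see that $h_A$ is order-preserving, let $y\lm x$. If $h_A(x)=x'$, then $h_A(y)\lm y'\lm h_A(x)$. Otherwise $x$ has a type outside $A$, and we use Lemma \ref{lem:two}. If $I(y)=I(x)$, then $y$ has the same type, so $h_A(y)=y\lm x$. If $y\lm w\in I(x)$, then $h_A(y)\lm y'\lm w'\lm x$, because $I(x)$ is closed under the jump.

Each $h_A$ lies between the identity and the jump. If $A\subseteq B$, then $h_A(x)\lm h_B(x)$ for all $x$. If $k\in A\setminus B$, then $h_A(x)=x'\not\lm x=h_B(x)$ at every point of type $k$. Hence $h_A\mo h_B$ if and only if $A\subseteq B$.

(2) Call $x$ \emph{capped} if some $w\in I(x)$ satisfies $v^{(\om)}\lt w^{(\om)}$ for all $v\in I(x)$. In that case put $f(x)=w^{(\om)}$, where $w=w^x_e$ is such a real with least index $e$. Otherwise put $f(x)=x^{(\om)}$. Always $f(x)\lt x^{(\om)}$, and the two are equivalent when $x$ is total. So $f$ is not constant on any cone.

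Let $y\lm x$. If $x$ is not capped, then $f(y)\lt y^{(\om)}\lt f(x)$. Suppose that $x$ is capped. If $I(y)=I(x)$, then $y$ is capped and $f(y)\eqt f(x)$. If $y\lm v\in I(x)$, then $f(y)\lt y^{(\om)}\lt v^{(\om)}\lt f(x)$. By Lemma \ref{lem:two}, $f$ is order-preserving.

Finally let $p$ be any real. Build a real $q=\bigoplus_iq_i$ which is Cohen generic for arithmetic relative to $p$, recursively in $p^{(\om)}$. By the standard properties of this forcing (see \cite{Jockusch}), $(p\oplus q)^{(\om)}\eqt p^{(\om)}$, and no $q_i$ is arithmetical in $p$ together with finitely many other columns. For $A\subseteq\om$ let $S_A$ consist of the reals arithmetical in $p$ and finitely many $q_i$ with $i\in A$. These are pairwise distinct countable ideals closed under the jump.

Only countably many points lie below $p^{(\om)}$. So by Fact \ref{fact:miller}(2) there are $A$ and $x\not\lm p^{(\om)}$ with $I(x)=S_A$. Every $v\in S_A$ satisfies $v^{(\om)}\lt p^{(\om)}$, and $p\in S_A$. Thus $x$ is capped and $f(x)\eqt p^{(\om)}$. This gives a point $x$ above $p$ with $x\not\lm f(x)$.
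\end{proof}

\section{The uniform case}\label{sec:uniform}

The order-preservation of the functions in Section \ref{sec:cube} was verified by non-uniform arguments. We now show that uniformity restores Part I but not Part II.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
\emph{Part I holds.} Let $f:\hc\to\hc$ and $u:\om\to\om$ be such that $\Psi_e(N(x))=N(y)$ implies $\Psi_{u(e)}(N(f(x)))=N(f(y))$. By Corollary \ref{cor:transfer}, the restriction of $f$ to $\cantor$ is constant or increasing on a cone. If it is constant above the real $c$, then $f(c)\lm f(x)\lm f(x')\eqm f(c)$ for every point $x$ above $c$, and we are done.

Suppose that it is increasing on a cone. Apply Lemma \ref{lem:martin} to the sets $\{p:\Psi_n(N(f(p)))=\gr(p)\}$. We obtain $c$, $\tau$ and one enumeration operator $\Lambda$ such that
\[
\Lambda\big(N(f(\tau(p)))\big)=\gr(p)\qquad\text{for every real }p.
\]
Choose a real $c_1$ which computes $c$ and $u$ and satisfies $c_1\lm f(c_1)$. Let $x\in\hc$ lie above $c_1$. Then $f(x)$ computes $u$.

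For $n\in\om$ and $j\in\{0,1,2\}$ put $\xi_{n,j}=(x(n)+j/3)/2$. For each $n$, at most one of these three numbers is a dyadic rational. When $\xi_{n,j}$ is not dyadic, its binary expansion $p_{n,j}$ is computable from $x$, uniformly in $n$ and $j$. So there is a computable function $e(n,j)$ such that in this case $\Psi_{e(n,j)}(N(x))=N(\tau(p_{n,j}))$, and hence
\[
\Lambda\big(\Psi_{u(e(n,j))}(N(f(x)))\big)=\gr(p_{n,j}).
\]
From this set we can enumerate the rational open intervals which contain $x(n)$. We run the procedure for all three values of $j$. At least two of the results are correct, so their majority is correct. All of this is uniform in $n$, given $u$. Therefore $x\lm f(x)$.

\emph{Part II fails.} For $k\geq2$ define
\[
E_k(x)=\{\langle e,n\rangle: e\in\Tot(x),\ n\in(w^x_e)^{(k)}\},\qquad
f_k(x)=x''\oplus E_k(x).
\]
This function is Borel and increasing. Suppose that $N(y)=\Psi_i(N(x))$, and let $\hat e$ be an index for $\Psi_e\circ\Psi_i$. Then $\langle e,n\rangle\in E_k(y)$ if and only if $\langle\hat e,n\rangle\in E_k(x)$. So $f_k$ is uniformly order-preserving.

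The sets $\Psi_e(N(x))$ are uniformly computable from $x'$, so $\Tot(x)$ is $\Pi^0_1(x')$. For $e\in\Tot(x)$ we have $(w^x_e)'\lt x'$ uniformly in $e$. Hence $f_k(x)\lt x^{(k)}$ for all $x$. If $x$ is total, then $x\eqm w^x_e$ for some $e$, and so $f_k(x)\eqt x^{(k)}$.

Suppose instead that $I(x)$ is closed under the jump. For $e,i\in\Tot(x)$ the relation $w^x_i=(w^x_e)'$ is $\Pi^0_1(x')$, and for each such $e$ some $i$ satisfies it. So $x''$ can find $i$ from $e$. Repeating this $k$ times, $x''$ finds an index for $(w^x_e)^{(k)}$. Thus $f_k(x)\eqt x''$.

Every cone contains points of both kinds. It follows that $f_3$ lies strictly between the double jump and the triple jump, and that $f_4$ is incomparable with the triple jump.
\end{proof}

\section{What remains open}

By Corollary \ref{cor:transfer}, what is left of the conjecture on Cantor space is exactly the original problem. The method of Section \ref{sec:cantor} does not decide it. It gives no information about a function $f$ for which the degree of $f(z\oplus r)$ is almost everywhere independent of $r$. It also places no bound on the complexity of the values of an increasing function.

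On the Hilbert cube, our counterexample to Part I agrees with the $\om$-jump on total points. Slaman and Steel \cite{SS} proved Part I on Cantor space for functions below the identity, and we do not know whether this survives.

\begin{question}
Let $f:\hc\to\hc$ be an order-preserving Borel function with $f(x)\lm x$ for all $x$. Must $f$ be constant on a cone, or equivalent to the identity on a cone?
\end{question}

The uniform counterexamples use $x''$ to recognize which computations produce reals, and so they say nothing about the level below.

\begin{question}
Is there a uniformly order-preserving function on $\hc$ which lies strictly between the jump and the double jump?
\end{question}

\end{document}
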